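\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{introdef}[introthm]{Definition}
\newtheorem{question}[introthm]{Question}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\id}{\operatorname{Id}}

\begin{document}

\title[Strong Closing And The Weinstein Conjecture]{Strong Closing Near Periodic Flows And The Weinstein Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the strong closing property near homogeneous periodic Reeb flows implies the Weinstein conjecture for every closed contact manifold. Its version for families holds near these flows if and only if it holds for all Reeb flows and all rational symplectomorphisms. In contrast, we prove the ordinary $C^\infty$-closing lemma for the product of an arbitrary symplectomorphism with a Hamiltonian surface map. We do not decide whether the strong closing property holds in general.
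\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The closing problem asks whether recurrence can be turned into periodicity by a small change of a dynamical system. It was solved in the $C^1$ topology by Pugh \cite{Pu} and Pugh--Robinson \cite{PR}. The smooth case is Smale's tenth problem \cite{Sm}. Herman \cite{He} showed that smooth closing can fail for Hamiltonian flows when the symplectic class is irrational.

For Reeb flows in dimension three, Irie \cite{Ir1} proved much more than smooth closing: every non-zero, non-negative perturbation produces a closed orbit through its support somewhere along the way. This is now called the strong closing property \cite{Ir2}. Analogues for surface maps were obtained in \cite{AI,CPZ,EH}.

In higher dimensions, the property was established for ellipsoids \cite{CDPT,Xu} and for Hamiltonian pseudo-rotations of projective spaces \cite{CS}. Chaidez and Tanny \cite{CT} proved it for rational systems that are approximated fast enough by periodic ones in the Hofer distance, under a foundational assumption in the contact case. They proposed all Hamiltonian diffeomorphisms of $\C P^n$ as the next target, and asked whether periodic approximation could be localized to treat the general case. The general case is recorded as open in Hutchings' recent lectures \cite[\S 1.6]{Hu}.

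In this paper, we determine what the step from near-periodic systems to their $C^\infty$-neighborhoods involves. We show that these neighborhoods already contain the whole problem, and also the Weinstein conjecture \cite{We} in all dimensions. We then show that the ordinary closing lemma behaves differently. It holds for any symplectomorphism once one degree of freedom is added.

\emph{We neither prove nor disprove the strong closing property.} Theorems \ref{thm:sphere_intro}, \ref{thm:weinstein_intro} and \ref{thm:universal_intro} are implications between open problems. Theorem \ref{thm:stable_intro} is an unconditional closing lemma.

\subsection{Closing Properties} We use the framework of \cite{CT}, which treats Reeb flows and symplectomorphisms together. A \emph{conformal Hamiltonian manifold} is a closed, connected, odd-dimensional manifold $Y$ with a closed $2$-form $\omega$ of maximal rank and a $1$-form $\theta$ such that
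\[
\theta|_{\ker\omega}\neq 0\qquad\text{and}\qquad d\theta=c\cdot\omega\quad\text{for a constant }c\ge 0 .
\]
It is \emph{rational} if $[\omega]\in H^2(Y;\Q)$. Contact forms give rational examples with $c=1$, and mapping tori of symplectomorphisms give examples with $c=0$. A symplectomorphism is called rational, or is said to have a closing property, if this is true of its mapping torus.

A function $f$ on $Y$ determines a deformation $Y_f$, its graph in the symplectization. For a contact form $\alpha$, this is the form $e^f\alpha$. For a mapping torus, it is the perturbation by the Hamiltonian $f$.

\begin{introdef}\label{def:closing}
A \emph{positive family} on a closed manifold $Y$ is a smooth family of functions $f_s\colon Y\to[0,\infty)$ for $s\in[0,1]$ with $f_0=0$ and $f_1\neq 0$. It is \emph{linear} if $f_s=sf_1$. Its support is
\[
\supp(f)=\overline{\{y\;:\;f_s(y)>0\text{ for some }s\}} .
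\]
A conformal Hamiltonian manifold has the \emph{strong closing property} if, for each linear positive family $f$, some $Y_{f_s}$ has a closed orbit meeting $\supp(f)$. It has the \emph{strong closing property for families} if this holds for every positive family.
\end{introdef}

The second property is what the spectral methods of \cite{CT,Hu} prove. It follows whenever the closing widths of \cite{CT} tend to zero.

\subsection{Strong Closing And The Weinstein Conjecture} A constant perturbation shows that a contact form with the strong closing property has a closed orbit. This says nothing new on the standard sphere, where closed orbits always exist. Our first result is that strong closing on one manifold forces closed orbits on \emph{other} manifolds.

\begin{introthm}[Corollary \ref{cor:sphere}]\label{thm:sphere_intro}
Let $(Z,\zeta)$ be a closed contact manifold, all of whose contact forms have the strong closing property.
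\begin{enumerate}[label=(\alph*)]
\item If $Z$ is the standard $7$-sphere, then the Weinstein conjecture holds for every contact structure on $S^5$.
\item If $\dim Z\ge 4n-1$, then the Weinstein conjecture holds for every closed contact manifold $(Y,\xi)$ of dimension $2n-1$ such that $\xi$ is stably trivial as a complex vector bundle.
\end{enumerate}
\end{introthm}

The Weinstein conjecture is a theorem of Taubes \cite{Ta} in dimension three. To our knowledge, it is open for general contact structures on $S^5$.

Our main result removes the condition on $\xi$, and only uses systems that are close to periodic ones. By a \emph{Grassmannian product} $(M,\Omega)$, we mean a finite product of complex Grassmannians, where each factor carries a positive integer multiple of its integral Pl\"ucker form. Its Boothby--Wang bundle \cite{BW} is the circle bundle
\[
\pi\colon P\to M\qquad\text{with a connection form $\alpha_P$ satisfying}\qquad d\alpha_P=\pi^*\Omega .
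\]
The contact form $\alpha_P$ is homogeneous and its Reeb flow is periodic. For $M=\C P^N$ with the standard integral form, it is the round form on $S^{2N+1}$.

\begin{introthm}[Corollary \ref{cor:weinstein}]\label{thm:weinstein_intro}
Suppose that, for each Grassmannian product $M$, the strong closing property holds either for all contact forms sufficiently $C^\infty$-close to $\alpha_P$, or for all Hamiltonian diffeomorphisms of $M$ sufficiently $C^\infty$-close to the identity. Then the following hold in every dimension.
\begin{enumerate}[label=(\alph*)]
\item Every contact form on a closed manifold has a closed Reeb orbit.
\item Every closed stable Hamiltonian manifold with rational class has a closed orbit. In particular, every rational symplectomorphism of a closed manifold has a periodic point.
\item For a proper Hamiltonian on a symplectic manifold with rational class, every non-empty regular level is approximated by levels that carry periodic orbits.
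\end{enumerate}
If the hypothesis is only assumed for $M=\C P^N$, then (a) holds for stably trivial contact structures of dimension at most $N-1$.
\end{introthm}

Statement (c) is the dense existence theorem of Hofer--Zehnder \cite{HZ}, with no assumption on the ambient manifold beyond rationality. Zehnder's torus \cite{Ze2} shows that it is false without that assumption. The last sentence of the theorem concerns strictly convex hypersurfaces that are arbitrarily close to the round sphere.

\emph{Proof Sketch.} Suppose that $W=\R\times Y$ is symplectic and that no level of $r\colon W\to\R$ has a closed characteristic. On the product of $W$ with a ball, let $\mu=\pi|w|^2$ be the squared radius of the ball. Any Hamiltonian
\[
G(r,\mu)\qquad\text{with}\qquad \partial_rG\neq 0
\]
moves the first factor along characteristics, and so has no periodic orbit. This class contains $r$ and its perturbations by small bump functions. It remains to embed a compact part of this product as a codimension zero subset of a standard manifold. Gromov's h-principle embeds $W$, but we need the normal bundle to be trivial. We arrange this by showing that every stable complex vector bundle is pulled back from the tangent bundle of a Grassmannian product. Finally, slowing down the flow makes the system as close to periodic as we like. \qed

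\subsection{Universality} The same embeddings can transport any failure of strong closing, and not only one caused by a total absence of closed orbits.

\begin{introthm}[Corollary \ref{cor:universal}]\label{thm:universal_intro}
The following statements about the strong closing property for families are equivalent.
\begin{enumerate}[label=(\alph*)]
\item It holds for every rational conformal Hamiltonian manifold.
\item For each Grassmannian product, it holds for all contact forms sufficiently $C^\infty$-close to $\alpha_P$.
\item For each Grassmannian product, it holds for all Hamiltonian diffeomorphisms sufficiently $C^\infty$-close to the identity.
\end{enumerate}
Moreover, it holds for all stably trivial closed contact manifolds if and only if it holds near the round form on $S^{2N+1}$ for infinitely many $N$.
\end{introthm}

Thus the theorem of Chaidez--Tanny cannot be extended to $C^\infty$-neighborhoods of periodic systems without solving the general problem. The Reeb and Hamiltonian versions of that problem are also equivalent, once all dimensions are considered together.

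\subsection{Closing After Stabilization} A symplectomorphism $\Phi$ has the \emph{$C^\infty$-closing property} if, for each non-empty open set $U$, there are Hamiltonian diffeomorphisms $g_i\to\id$ in $C^\infty$ such that $g_i\circ\Phi$ has a periodic point in $U$.

The examples above are products with a factor on which nothing moves. For this weaker property, such a factor helps.

\begin{introthm}[Theorem \ref{thm:stable}]\label{thm:stable_intro}
Let $\phi$ be any symplectomorphism of a closed symplectic manifold, and let $\psi$ be any Hamiltonian diffeomorphism of a closed surface. Then $\phi\times\psi$ has the $C^\infty$-closing property.
\end{introthm}

There is no rationality assumption, and $\psi$ may be the identity. If $\phi$ has no periodic points, then $\phi\times\id$ fails the strong closing property for perturbations pulled back from the surface. It still satisfies Theorem \ref{thm:stable_intro}.

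\subsection{Earlier Work And A Question} Ginzburg \cite{Gi} used Gromov's embedding theorem to plant aperiodic dynamics in a hypersurface of $\R^{2n}$. Cardona, Miranda, Peralta-Salas and Presas \cite{CMPP} realized geodesible flows as invariant submanifolds of Reeb flows. For the closing problem, an invariant submanifold is not enough. One must control an invariant open set along a whole perturbation, and this is why the normal bundle matters here.

Intervals of aperiodic energy levels are known for irrational symplectic forms \cite{Ze2,He,Us}. The proof of Theorem \ref{thm:stable_intro} uses Herman's coupling lemma, from the work of Marco--Sauzin \cite{MS} on instability. Xia--Zhang \cite{XZ} proved a smooth closing lemma near certain partially hyperbolic products, whereas our first factor is arbitrary.

Our results reduce the search for a counterexample on the standard sphere to a question with no ambient manifold in it.

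\begin{question}
Is there an exact symplectic form on $\R\times Y$, with $Y$ closed and with stably trivial complex tangent bundle, for which no level $\{r\}\times Y$ has a closed characteristic?
\end{question}

By Theorem \ref{thm:linear}, a positive answer would disprove the strong closing property for convex hypersurfaces and for $\C P^N$, in all large dimensions. Counterexamples to the Hamiltonian Seifert conjecture, including the recent smooth one in $\R^4$ \cite{GMPR}, do not suffice. They do not provide an interval of aperiodic levels.

\medskip
\noindent{\bf Outline.} The paper is organized as follows.
\begin{itemize}
\item In {\bf Section \ref{sec:obstructions}}, we reduce the failure of strong closing to a statement about autonomous Hamiltonians.
\item In {\bf Section \ref{sec:contact}}, we treat contact submanifolds and prove Theorem \ref{thm:sphere_intro}.
\item In {\bf Section \ref{sec:embeddings}}, we construct embeddings with trivial normal bundle.
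\item In {\bf Section \ref{sec:applications}}, we prove Theorems \ref{thm:weinstein_intro} and \ref{thm:universal_intro}.
\item In {\bf Section \ref{sec:stabilization}}, we prove Theorem \ref{thm:stable_intro}.
\end{itemize}

\section{Closing Obstructions}\label{sec:obstructions}

In this section, we fix conventions and show how one family of autonomous Hamiltonians gives counterexamples in both the contact and the mapping torus settings. Hamiltonian vector fields are defined by $\iota_{X_H}\Omega=dH$. Rest points of a flow count as periodic points. Contact structures are cooriented.

\subsection{Graphs} The symplectization of a conformal Hamiltonian manifold $(Y,\omega,\theta)$ is
\[
\R_r\times Y\qquad\text{with the symplectic form}\qquad \widehat\omega=e^{cr}(\omega+dr\wedge\theta).
\]
The orbits of $Y_f$ are the characteristics of the graph $\{r=f(y)\}$, which we identify with $Y$.

\begin{lemma}[Translation]\label{lem:translation}
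For any constant $u$, the graphs $Y_{u+f}$ and $Y_f$ have the same orbits.
\end{lemma}

\begin{proof}
Translation by $u$ in $r$ multiplies $\widehat\omega$ by the constant $e^{cu}$.
\end{proof}

\subsection{Suspending A Hamiltonian} Let $H$ be a function on a closed symplectic manifold $(M,\Omega)$. The mapping torus of its time one map $\phi^1_H$ is
\[
(\R/\Z\times M,\;\Omega+dH\wedge dt,\;dt)\qquad\text{with Reeb field}\qquad \partial_t+X_H .
\]
Now suppose that $[\Omega]$ is integral, and let $(P,\alpha_P)$ be a Boothby--Wang bundle with Reeb field $R_P$. We also write $H$ for its pullback to $P$. The contact form
\[
e^H\alpha_P\qquad\text{has Reeb field}\qquad e^{-H}\big(R_P+\widetilde X_H\big),
\]
where $\widetilde X_H$ is the lift of $X_H$ to $\ker\alpha_P$. Indeed, $R_P+\widetilde X_H$ annihilates $dH\wedge\alpha_P+d\alpha_P$.

In both settings, deforming by the pullback of a function $k$ on $M$ replaces $H$ by $H+k$. In both settings, a closed orbit projects onto a periodic orbit of $X_H$.

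\begin{definition}\label{def:obstruction}
A \emph{closing obstruction} on $(M,\Omega)$ is a function $h$ and a positive family $k$ on $M$ such that, for every $s\in[0,1]$, the flow of $h+k_s$ has no periodic point in $\supp(k)$. It is \emph{linear} if $k$ is linear.
\end{definition}

\begin{prop}\label{prop:suspend}
Let $(h,k)$ be a closing obstruction on $M$ and fix any $\epsilon>0$. Then $\phi^1_{\epsilon h}$ fails the strong closing property for families. If $[\Omega]$ is integral, then so does the contact form $e^{\epsilon h}\alpha_P$. If the obstruction is linear, then these systems fail the strong closing property.
\end{prop}

\begin{proof}
Let $f_s$ be the pullback of $\epsilon k_s$. This is a positive family, it is linear if $k$ is, and its support is the preimage of $\supp(k)$. A closed orbit of the deformed system through $\supp(f)$ would project to a periodic orbit of $\epsilon(h+k_s)$ through $\supp(k)$. The factor $\epsilon$ only changes the speed of the flow, so there is no such orbit.
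\end{proof}

Note that $\phi^1_{\epsilon h}\to\id$ and $e^{\epsilon h}\alpha_P\to\alpha_P$ in $C^\infty$ as $\epsilon\to0$.

\section{Contact Submanifolds}\label{sec:contact}

We next give the simplest instance of the construction. Throughout the paper, $\lambda=\frac12\sum_j(x_jdy_j-y_jdx_j)$ is the standard Liouville form on $\C^k$, and
\[
\mu(w)=\pi|w|^2\qquad\text{and}\qquad B(\delta)=\{\mu<\delta\}\subset\C^k .
\]

\begin{thm}\label{thm:submanifold}
Let $(Y,\xi)$ be a closed contact submanifold of a closed contact manifold $(Z,\zeta)$, with positive codimension and trivial conformal symplectic normal bundle. If $\xi$ has a contact form without closed orbits, then $\zeta$ has a contact form that fails the strong closing property.
\end{thm}

\begin{proof}
Let $\alpha$ be the aperiodic form and let $R$ be its Reeb field. By the contact neighborhood theorem \cite[\S 2.5]{Ge}, we may identify a neighborhood of $Y$ with $Y\times B(2\delta)$ so that $\zeta=\ker(\alpha+\lambda)$. Choose a contact form $\beta$ on $Z$ that equals $\alpha+\lambda$ on $Y\times B(\delta)$.

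Let $V$ generate the rotation $w\mapsto e^{2\pi it}w$, so that $\lambda(V)=\mu$ and $\iota_Vd\lambda=-d\mu$. Choose a non-zero function $F(\mu)\ge0$, supported in $\{\mu<\delta\}$, with $|\mu F'|<1$. Extend it by zero to $Z$. On $Y\times B(\delta)$, the Reeb field of $e^{sF}\beta$ is
\[
e^{-sF}\big((1+s\mu F')\,R-sF'\,V\big).
\]
Indeed, the field in parentheses pairs to $1$ with $\beta$ and annihilates $sF'd\mu\wedge\beta+d\beta$.

This flow preserves $\mu$, so an orbit meeting $\supp(F)$ remains in $Y\times B(\delta)$. Its projection to $Y$ follows $R$ at a constant positive speed, and therefore never closes. This holds for every $s\in[0,1]$.
\end{proof}

We combine this with two known embedding theorems.
\begin{itemize}
\item Every closed contact manifold of dimension $2n-1$ has a contact embedding into standard $\R^{4n-1}$ (Gromov \cite[\S 3.4.3]{Gr}).
\item A formal contact embedding of codimension two, into a contact manifold of dimension at least five, is formally isotopic to a contact embedding (Casals--Pancholi--Presas \cite{CPP}).
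\end{itemize}
We will also use the following standard fact \cite[Ch.~9]{Hus}.

\begin{lemma}[Stable Range]\label{lem:stable_range}
Let $X$ be a finite connected complex of dimension $d$ and let $2a\ge d$. Then each stable class of complex vector bundles on $X$ contains a bundle of rank $a$, which is unique up to isomorphism.
\end{lemma}

\begin{cor}\label{cor:sphere}
Theorem \ref{thm:sphere_intro} holds.
\end{cor}

\begin{proof}
For (a), let $\xi$ be a contact structure on $S^5$. After a reflection, it induces the standard orientation. Almost contact structures on $S^5$ are sections of a bundle with fiber $SO(5)/U(2)\simeq\C P^3$, and $\pi_5(\C P^3)=0$. Thus $\xi$ is homotopic to the standard structure through almost contact structures. This makes the equator $S^5\subset S^7$ a formal contact embedding of $\xi$, so there is a genuine one. Its normal bundle is a complex line bundle over $S^5$, and hence is trivial.

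For (b), embed $Y$ into standard $\R^{4n-1}$, and then by inclusion and contact dilation into a Darboux ball of $Z$. The normal bundle $\nu$ has complex rank at least $n$, and $\xi\oplus\nu$ is trivial. Hence $\nu$ is stably trivial, and so trivial by Lemma \ref{lem:stable_range}.

In both cases, Theorem \ref{thm:submanifold} shows that no contact form for $\xi$ is aperiodic.
\end{proof}

\section{Embeddings With Trivial Normal Bundle}\label{sec:embeddings}

A non-trivial normal bundle would spoil the argument above, since its curvature changes the flow in the base. In this section, we choose the ambient manifold so that the normal bundle is trivial.

\subsection{Tangent Bundles Of Grassmannian Products} Fix a closed connected manifold $Y$ of dimension $d$, and let $I=\widetilde K(Y)$ be the ideal of virtual complex bundles of rank zero. This ideal is nilpotent \cite[\S 3.1]{At}. Complex conjugation $x\mapsto\bar x$ is a ring automorphism of $K(Y)$ that preserves $I$.

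Call $z\in I$ \emph{tangential} if it is the reduced class of $g^*TM$ for some map $g$ from $Y$ to a product of Grassmannians $M$. Taking products of maps shows that a sum of tangential classes is tangential.

\begin{lemma}\label{lem:tangential}
Every class in $I$ is tangential.
\end{lemma}

\begin{proof}
Fix $x\in I$ and integers $a,b\ge d$. By Lemma \ref{lem:stable_range}, the class $a+x$ is represented by a bundle of rank $a$. Since $b\ge d$, this bundle is the pullback of the tautological bundle $S$ under a map to the Grassmannian $\Gr(a,a+b)$. The tangent bundle of the Grassmannian is $\bar S\otimes(\C^{a+b}/S)$, so it pulls back to $(a+\bar x)(b-x)$. Therefore
\[
t_{a,b}(x)=b\bar x-ax-x\bar x\qquad\text{is tangential}.
\]
Now observe that
\[
t_{a,b+1}(x)+t_{a,b}(-x)=\bar x-2x\bar x .
\]
Thus $y-2y\bar y$ is tangential for every $y\in I$.

Given $z\in I$, set $z_0=z$ and $z_{j+1}=2z_j\bar z_j$. Then $z_j\in I^{2^j}$, so $z_j=0$ for large $j$. We conclude that
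\[
z=\sum_{j\ge0}(z_j-z_{j+1})=\sum_{j\ge 0}(z_j-2z_j\bar z_j)
\]
is a finite sum of tangential classes.
\end{proof}

We also need to prescribe the symplectic class.

\begin{lemma}\label{lem:formal}
Let $E\to Y$ be a complex vector bundle and let $A\in H^2(Y;\Q)$. Then there are a Grassmannian product $(M,\Omega)$ of arbitrarily large dimension, a map $g\colon Y\to M$ and an integer $q>0$ such that
\[
g^*[\Omega]=q\cdot A\qquad\text{and}\qquad g^*TM\text{ is stably isomorphic to }E .
\]
\end{lemma}

\begin{proof}
Choose integral classes $e_1,\dots,e_m$ that span $H^2(Y;\Q)$. Choose $2m$ maps from $Y$ to projective spaces that pull the hyperplane class back to the classes $\pm e_i$. Let $g'\colon Y\to M'$ be their product. By Lemma \ref{lem:tangential}, there is a map $g''\colon Y\to M''$ to a product of Grassmannians such that
\[
(g')^*TM'\oplus(g'')^*TM''\qquad\text{is stably isomorphic to}\qquad E .
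\]
We may enlarge $M''$ by a projective space of any dimension, with a constant map to it. Let $\Omega''$ be the sum of the Pl\"ucker forms on $M''$, and write
\[
A-(g'')^*[\Omega'']=\sum_i(u_i^+-u_i^-)\,e_i\qquad\text{with positive rational numbers }u_i^\pm .
\]
Give the factor of $M'$ associated to $\pm e_i$ the weight $u_i^\pm$. The resulting form on $M=M'\times M''$ pulls back to the class $A$ under $g=(g',g'')$. Multiply it by a common denominator $q$ of the weights.
\end{proof}

\subsection{The Embedding} We use Gromov's h-principle in the following form \cite[Thm.~12.1.1]{EM}, \cite[\S 3.4.2]{Gr}.

\begin{thm}[Gromov]\label{thm:gromov}
Let $(W,\omega_W)$ be an open symplectic manifold and let $(M,\Omega)$ be symplectic with $\dim M\ge\dim W+2$. Let $g_0\colon W\to M$ be an embedding with $g_0^*[\Omega]=[\omega_W]$. Suppose that $dg_0$ is homotopic, through injective bundle maps covering $g_0$, to a symplectic bundle map. Then $g_0$ is isotopic to a symplectic embedding.
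\end{thm}

\begin{definition}
A \emph{thickening} is a symplectic manifold $(W,\omega_W)$ of the form $W=\R_r\times Y$, with $Y$ closed and connected. It is \emph{rational} if $[\omega_W]\in H^2(W;\Q)$. It is \emph{elementary} if $\omega_W$ is exact and $TW$ is stably trivial as a complex vector bundle.

A symplectic manifold $(M,\Omega)$ is a \emph{host} for $W$ if there are constants $q>0$ and $k\ge1$ with the following property. For each $L>0$ there is a $\delta>0$ and a codimension zero symplectic embedding
\[
\big((-2L,2L)\times Y\times B(2\delta),\;q\cdot\omega_W\oplus d\lambda\big)\to(M,\Omega)\qquad\text{where}\qquad B(2\delta)\subset\C^k .
\]
\end{definition}

\begin{prop}\label{prop:host}
Let $W$ be a thickening of dimension $2n$.
\begin{enumerate}[label=(\alph*)]
\item If $W$ is rational, then some Grassmannian product is a host for $W$.
\item If $W$ is elementary, then every symplectic manifold of dimension at least $4n$ is a host for $W$.
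\end{enumerate}
\end{prop}

\begin{proof}
In both cases, we have a manifold $M$ of dimension $2N\ge4n$, a constant $q>0$ and a map $g\colon Y\to M$ such that
\[
g^*[\Omega]=q\cdot[\omega_W]\qquad\text{and}\qquad g^*TM\text{ is stably isomorphic to }TW|_Y .
\]
In case (a), this is Lemma \ref{lem:formal}. In case (b), take $g$ constant and $q=1$. Set $k=N-n\ge n$.

Since $\dim Y=2n-1$, general position makes $g$ an embedding. Its normal bundle has real rank $2k+1>\dim Y$, so it has a nowhere zero section. Thus $g$ extends to an embedding $g_0\colon W\to M$. By Lemma \ref{lem:stable_range},
\[
g_0^*TM\simeq TW\oplus\C^k .
\]
This gives a symplectic bundle map $(TW,q\cdot\omega_W)\to(TM,\Omega)$ covering $g_0$.

The space of injective linear maps $\R^{2n}\to\R^{2N}$ is $(2k-1)$-connected, and $W$ retracts onto a complex of dimension $2n-1\le2k-1$. So any two injective bundle maps covering $g_0$ are homotopic. Theorem \ref{thm:gromov} now gives a symplectic embedding of $(W,q\cdot\omega_W)$ that is isotopic to $g_0$.

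Its symplectic normal bundle $\nu$ satisfies $TW\oplus\nu\simeq TW\oplus\C^k$. Thus $\nu$ is stably trivial of rank $k\ge n$, and is trivial by Lemma \ref{lem:stable_range}. The symplectic neighborhood theorem \cite[\S 3.4]{McS}, applied over a relatively compact part of $W$, gives the required embeddings.
\end{proof}

\section{Applications To Strong Closing}\label{sec:applications}

We now construct closing obstructions on hosts. The following observation is immediate from the product form of the symplectic structure.

\begin{lemma}[Projection]\label{lem:projection}
Consider a Hamiltonian of the form $G(x,\mu(w))$ on $W\times B(\delta)$. Its flow preserves $\mu$. An orbit in $\{\mu=m\}$ projects to an orbit of the Hamiltonian $G(\,\cdot\,,m)$ on $W$.
\end{lemma}

Given a closed host $M$ and a number $L$, we identify the model with its image in $M$ and fix
\begin{equation}\label{eq:model}
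C=[-L,L]\times Y\times\{\mu\le\delta\}\qquad\text{and}\qquad \rho\colon[0,\infty)\to[0,1],
\end{equation}
where $\rho$ is smooth, supported in $[0,\delta)$, and satisfies $\rho(0)=1$. The constant $q$ does not affect characteristics, and will play no role.

\subsection{Aperiodic Thickenings} A thickening is \emph{aperiodic} if no level $\{r\}\times Y$ has a closed characteristic.

\begin{thm}\label{thm:linear}
Every closed host of an aperiodic thickening carries a linear closing obstruction.
\end{thm}

\begin{proof}
Take $L=1$, and choose a non-zero function $\chi\colon\R\to[0,1]$ supported in $(-1,1)$ with $|\chi'|<1$. Let $h$ be any function on $M$ that equals $r$ near $C$. Define
\[
k_s=s\cdot\chi(r)\cdot\rho(\mu),
\]
extended by zero. This is a linear positive family supported in $C$.

Near $C$, the Hamiltonian $h+k_s$ is a function of $r$ and $\mu$ alone. Its flow preserves both functions, so $C$ is invariant. Its derivative in $r$ is
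\[
1+s\cdot\chi'(r)\cdot\rho(\mu)>0 .
\]
By Lemma \ref{lem:projection}, each orbit in $C$ projects to a characteristic of a level of $r$, traversed at non-zero speed. No such characteristic is closed, so $C$ contains no periodic point.
\end{proof}

\begin{remark}
Here $h$ and $k_s$ Poisson commute, so $\phi^1_{h+k_s}=\phi^1_{sk_1}\circ\phi^1_h$. The conclusion is therefore unchanged if strong closing for maps is phrased by composition with the flow of the perturbation.
\end{remark}

\begin{cor}\label{cor:weinstein}
Theorem \ref{thm:weinstein_intro} holds.
\end{cor}

\begin{proof}
Suppose that a rational aperiodic thickening exists. By Proposition \ref{prop:host}(a) and Theorem \ref{thm:linear}, some Grassmannian product $M$ carries a linear closing obstruction $(h,k)$. By Proposition \ref{prop:suspend}, both $\phi^1_{\epsilon h}$ and $e^{\epsilon h}\alpha_P$ fail the strong closing property for every $\epsilon>0$. This contradicts the hypothesis. It remains to see that a failure of (a), (b) or (c) gives such a thickening.

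Suppose that (c) fails at a regular value. Then the preimage of a small open interval around it contains no periodic orbit. By Ehresmann's theorem, a component of this preimage is an aperiodic thickening, after reparametrizing the interval. Its class is rational by restriction.

Next, let $(Y,\omega,\theta)$ be a stable Hamiltonian manifold with rational class. For small $\eta$, the form $\omega+d(r\theta)$ is symplectic on $(-\eta,\eta)\times Y$ and has rational class. Since $\ker\omega\subset\ker d\theta$, every level has characteristic foliation $\ker\omega$. So a failure of (b) also gives a rational aperiodic thickening. Statement (a) is a special case of (b).

Finally, let $(Y,\xi)$ be stably trivial of dimension $2n-1\le N-1$, with an aperiodic contact form. Its symplectization is an aperiodic thickening. It is elementary, since its tangent bundle is $\xi\oplus\C$. Since $2N\ge4n$, Proposition \ref{prop:host}(b) lets us take $M=\C P^N$ above.
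\end{proof}

\subsection{General Families} We next transport an arbitrary failure of strong closing. The perturbation must be cut off in $r$ and $\mu$ without leaving the given family of flows. We achieve this by making the cutoff a function of the \emph{perturbed} energy.

\begin{thm}\label{thm:families}
Let $Y$ be a conformal Hamiltonian manifold that fails the strong closing property for families. Then every closed host of its symplectization carries a closing obstruction.
\end{thm}

\begin{proof}
Let $f$ be a positive family such that no $Y_{f_s}$ has a closed orbit meeting $\supp(f)$. We proceed in two steps.

\smallskip
{\bf Step 1.} We start by defining the Hamiltonians. Choose $L$ large and a function $\chi\colon\R\to[0,1]$, supported in $(-L,L)$, such that
\[
\chi(0)=1\qquad\text{and}\qquad \max|\chi'|\cdot\max|\partial_sf|\le\tfrac12 .
\]
Fix $C$ and $\rho$ as in (\ref{eq:model}). For each $s\in[0,1]$, $y\in Y$ and $m\ge0$, consider the map
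\[
u\mapsto u+f_{\sigma}(y)\qquad\text{where}\qquad \sigma=s\cdot\chi(u)\cdot\rho(m)\in[0,1].
\]
Its derivative is at least $\frac12$, and it is the identity outside of a fixed compact subset of $(-L,L)$. It is therefore a diffeomorphism of $\R$ that preserves $[-L,L]$. Let $u_s(r,y,m)$ denote its inverse, which is smooth in all variables and satisfies $\partial_ru_s>0$.

Let $h$ be any function on $M$ that equals $-r$ near $C$, and set
\[
k_s=r-u_s(r,y,\mu)=f_\sigma(y)\qquad\text{where}\qquad\sigma=s\cdot\chi(u_s)\cdot\rho(\mu).
\]
These functions are non-negative and are supported in $C\cap\{y\in\supp(f)\}$, so they extend by zero to $M$. We have $k_0=0$. At a point with $\mu=0$ and $r=f_1(y)$, we have $u_1=0$ and $k_1=f_1(y)$. Thus $k_1\neq0$, and $k$ is a positive family.

\smallskip
{\bf Step 2.} We now rule out periodic points. Near $C$, we have $h+k_s=-u_s$. The flow of this Hamiltonian preserves $u_s$ and $\mu$, and so it preserves
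\[
C=\{|u_s|\le L\text{ and }\mu\le\delta\}.
\]
Suppose that a periodic orbit meets $\supp(k)$, and let $u$ and $m$ be the values of $u_s$ and $\mu$ on it. By Lemma \ref{lem:projection}, it projects to a periodic orbit of $-u_s(\,\cdot\,,m)$ in the symplectization. This orbit is non-constant because $\partial_ru_s>0$. It is thus a closed characteristic of the level set
\[
\{u_s(\,\cdot\,,m)=u\}=\{r=u+f_\sigma(y)\}\qquad\text{where}\qquad \sigma=s\cdot\chi(u)\cdot\rho(m).
\]
Here $\sigma$ is a constant in $[0,1]$. By Lemma \ref{lem:translation}, we obtain a closed orbit of $Y_{f_\sigma}$, and it meets $\supp(f)$. This contradicts the choice of $f$.
\end{proof}

\begin{cor}\label{cor:universal}
Theorem \ref{thm:universal_intro} holds.
\end{cor}

\begin{proof}
The systems in (b) and (c) are rational, so (a) implies both statements. Suppose that (a) fails for $Y$. The symplectization of $Y$ is a rational thickening. By Proposition \ref{prop:host}(a) and Theorem \ref{thm:families}, some Grassmannian product carries a closing obstruction. Proposition \ref{prop:suspend} with small $\epsilon$ then shows that (b) and (c) both fail.

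For the last claim, the standard contact structure on a sphere is stably trivial, which gives one direction. Conversely, suppose that the property fails for a stably trivial contact manifold of dimension $2n-1$. Its symplectization is elementary. The same argument, with Proposition \ref{prop:host}(b), shows that the property fails arbitrarily close to the round form on $S^{2N+1}$ for every $N\ge2n$.
\end{proof}

\section{Closing After Stabilization}\label{sec:stabilization}

In this section, we prove Theorem \ref{thm:stable_intro}. The usual obstacle to smooth closing is that an orbit re-enters the support of the perturbation many times before it returns closely. We use the second factor to switch the perturbation off during these visits.

\subsection{Clocks} The following definition isolates what we need from the second factor.

\begin{definition}
Let $\psi$ be a symplectomorphism of a closed manifold $S$ and let $V\subset S$ be open. A \emph{clock} for $\psi$ in $V$ is a smooth function $\chi$ supported in $V$ and an integer $q\ge1$ with the following property. For each sufficiently large $N$, there is a point $y_N$ such that
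\begin{itemize}
\item $\psi^{qN}(y_N)=y_N$ and $\chi=1$ near $y_N$,
\item $\chi=0$ near $\psi^j(y_N)$ for all $0<j<qN$.
\end{itemize}
\end{definition}

The essential point is that $\chi$ does not depend on $N$. The next proof combines Poincar\'e recurrence with the coupling argument of \cite{MS}.

\begin{lemma}[Coupling]\label{lem:coupling}
Let $\phi$ be a symplectomorphism of a closed manifold $M$ and let $U\subset M$ be open and non-empty. If $\psi$ has a clock in $V$, then there are Hamiltonian diffeomorphisms $g_i\to\id$ in $C^\infty$ such that $g_i\circ(\phi\times\psi)$ has a periodic point in $U\times V$.
\end{lemma}

\begin{proof}
By Poincar\'e recurrence for $\phi^q$, there is a point $x\in U$ and a sequence $N_i\to\infty$ such that
\[
x_i=\phi^{qN_i}(x)\to x .
\]
In a Darboux chart at $x$, multiply the linear Hamiltonian that translates $x_i$ to $x$ by a fixed cutoff function. For large $i$, this gives functions $G_i\to0$ in $C^\infty$ with $\phi^1_{G_i}(x_i)=x$.

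Let $g_i$ be the time one map of the Hamiltonian $\chi\cdot G_i$ on $M\times S$. Since $\chi$ is fixed, $g_i\to\id$ in $C^\infty$. The map $g_i$ is the identity on $M\times\{y\}$ if $\chi=0$ near $y$, and it equals $\phi^1_{G_i}\times\id$ there if $\chi=1$ near $y$.

Thus the orbit of $(x,y_{N_i})$ under $g_i\circ(\phi\times\psi)$ agrees with its orbit under $\phi\times\psi$ for $qN_i-1$ steps. At the next step, it is sent to
\[
g_i(x_i,y_{N_i})=(x,y_{N_i}). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:homoclinic}
Suppose that $V$ contains a transverse homoclinic point of a hyperbolic periodic point of $\psi$. Then $\psi$ has a clock in $V$.
\end{lemma}

\begin{proof}
Let $z$ be the homoclinic point, let $p$ be the periodic point and let $q$ be the period of $p$. The union $\Lambda$ of their orbits is a compact hyperbolic set in which $z$ is isolated. Choose $\eta>0$ so that the ball of radius $4\eta$ about $z$ lies in $V$ and contains no other point of $\Lambda$. Let $\chi$ equal $1$ on the ball of radius $2\eta$ and be supported in the open ball of radius $3\eta$.

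Given $N$, set $a=\lfloor N/2\rfloor$ and consider the points
\[
\psi^j(z)\qquad\text{for}\qquad -qa\le j<q(N-a).
\]
Both $\psi^{-qa}(z)$ and $\psi^{q(N-a)}(z)$ converge to $p$ as $N\to\infty$. So these points form a periodic pseudo-orbit in $\Lambda$ of length $qN$, whose only jump tends to zero. For large $N$, the Anosov closing lemma \cite[\S 6.4]{KH} gives a point $y_N$ with $\psi^{qN}(y_N)=y_N$ and
\[
d\big(\psi^j(y_N),\psi^j(z)\big)<\eta\qquad\text{for}\qquad -qa\le j<q(N-a).
\]
The point $y_N$ is within $\eta$ of $z$, and the other $qN-1$ iterates are more than $3\eta$ away from $z$.
\end{proof}

\subsection{Proof Of The Closing Lemma} We use three known properties of a $C^\infty$-generic Hamiltonian diffeomorphism of a closed surface of genus $g$.
\begin{enumerate}[label=(\roman*)]
\item Its periodic points are dense (Asaoka--Irie \cite{AI}).
\item Each periodic point is hyperbolic or elliptic, and each elliptic one is a limit of hyperbolic periodic points (Robinson \cite{Ro}, Zehnder \cite{Ze1}).
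\item Each hyperbolic periodic point has a transverse homoclinic point (Le Calvez--Sambarino \cite{LS}).
\end{enumerate}
In \cite{LS}, property (iii) is proved for area-preserving maps that satisfy the genericity conditions of Robinson and Zehnder and have more than $\max(0,2g-2)$ periodic points. Those conditions are obtained by perturbations supported in disks, so they are generic among Hamiltonian diffeomorphisms. The count of periodic points follows from (i).

\begin{thm}\label{thm:stable}
Let $\phi$ be a symplectomorphism of a closed symplectic manifold $M$, and let $\psi$ be a Hamiltonian diffeomorphism of a closed surface $S$. Then $\phi\times\psi$ has the $C^\infty$-closing property.
\end{thm}

\begin{proof}
It suffices to treat an open set of the form $U\times V$. Choose a Hamiltonian diffeomorphism $\ell$ of $S$, arbitrarily $C^\infty$-close to the identity, such that $\psi'=\ell\circ\psi$ satisfies (i)--(iii).

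By (i) and (ii), $V$ contains a hyperbolic periodic point of $\psi'$. By (iii), this point has a transverse homoclinic orbit, which must enter $V$. By Lemma \ref{lem:homoclinic}, $\psi'$ has a clock in $V$. Lemma \ref{lem:coupling} then gives a Hamiltonian diffeomorphism $g$, arbitrarily $C^\infty$-close to the identity, such that
\[
g\circ(\phi\times\psi')=\big(g\circ(\id\times\ell)\big)\circ(\phi\times\psi)
\]
has a periodic point in $U\times V$.
\end{proof}

\end{document}
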